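# A short proof that rainbow closures have no higher Legendrian homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casals and Simons proved that the Legendrian contact dg algebra of the rainbow closure of a positive braid has homology only in degree 0. We give a short elementary proof by constructing a chain homotopy one generator at a time. It uses no localization theory, no model categories and no explicit formula for the differential. It applies to every front whose crossings all have degree 0.

## 1. Introduction

For a Legendrian link $\Lambda\subset(\mathbb R^3,\xi_{\rm st})$, let $\mathcal A(\Lambda)$ be its fully non-commutative Legendrian contact dg algebra over $\mathbb Z$, with one base point per component [Ch, EN, CN]. A Maslov potential on a front of $\Lambda$ determines the grading. Right cusps have degree 1, and the degree of a crossing is the difference of the potentials of its two strands.

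**Theorem.** *Suppose that $\Lambda$ has a front with an integer-valued Maslov potential for which every crossing has degree 0. Then $H_q(\mathcal A(\Lambda))=0$ for all $q\ge1$.*

The rainbow closure of any positive braid, with its standard potential, satisfies the hypothesis.

**Previous work.** The case of rainbow closures is the Main Theorem of Casals and Simons [CS], and theirs is the only earlier proof I know. They isotope the link to a $(-1)$-closure. Using non-commutative $LU$-decompositions and a cofibrant replacement, they identify its dg algebra with a derived Cohn localization of a free algebra, in the sense of [BCL]. They then use the facts that free algebras over a field are hereditary, and that universal localizations of hereditary rings are homological epimorphisms [KS].

**What is new.** The proof below needs none of those steps, and it covers more links (Remark 2). The new ingredient is the direct proof of Proposition 1, which uses only linear algebra and the Leibniz rule. Lemmas 2 and 3 are standard observations about discs and base points, and we prove them too. From [CS] we keep the use of auxiliary base points and the short passage from fields to $\mathbb Z$. The only results we assume are that $\mathcal A(\Lambda)$ is a well-defined dg algebra with isotopy-invariant homology, and that this homology can be computed from Ng's resolution of a front.

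## 2. The homotopy

**Proposition 1.** *Let $K$ be a field or $\mathbb Z$. Consider the dg algebra*
$$A=K\langle z_1,\dots,z_m,\;t_1^{\pm1},\dots,t_n^{\pm1},\;a_1,\dots,a_n\rangle,\qquad |z_i|=|t_k|=0,\quad |a_k|=1,$$
*with $\partial z_i=\partial t_k=0$ and*
$$\partial a_k=t_k-w_k,\qquad w_k\in K\langle z_1,\dots,z_m,\;t_1^{\pm1},\dots,t_{k-1}^{\pm1}\rangle .\tag{$*$}$$
*Then $H_q(A)=0$ for all $q\geq1$.*

The idea is that any linear section $s$ of $A_0\to H_0(A)$ is a map of $A$-modules up to homotopy. A cycle of positive degree acts by zero on $H_0(A)$. It therefore kills the class of $s(1)$, which is the unit.

*Proof.* First let $K$ be a field. Put $H=H_0(A)$, and write $x\mapsto\bar x$ for the algebra map $A\to H$ that kills boundaries and elements of positive degree. The space $M=\bigoplus_q\operatorname{Hom}_K(H,A_q)$ is a dg $A$-bimodule under
$$(x\cdot f\cdot y)(v)=x\,f(\bar y v),\qquad(\partial f)(v)=\partial(f(v)).$$
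A *derivation of degree $d$* is a linear map $D:A\to M$ of degree $d$ such that
$$D(xy)=D(x)\cdot y+(-1)^{d|x|}\,x\cdot D(y).$$
Its values on the free generators $z_i,t_k,a_k$ can be prescribed arbitrarily in the appropriate degrees. These values determine it, with $D(t_k^{-1})=-t_k^{-1}\cdot D(t_k)\cdot t_k^{-1}$.

Choose a linear section $s:H\to A_0$ of the projection. It is a cycle of degree 0 in $M$, so
$$\delta(x)=x\cdot s-s\cdot x,\qquad\text{that is,}\qquad \delta(x)(v)=x\,s(v)-s(\bar xv),$$
defines a derivation of degree 0 that commutes with $\partial$.

Define a derivation $h$ of degree 1 as follows.

1. The map $\delta(z_i)$ takes values in $\ker(A_0\to H)=\partial A_1$. Lifting it on a basis of $H$, choose $h(z_i):H\to A_1$ with $\partial h(z_i)=\delta(z_i)$.
2. For $k=1,\dots,n$ in turn, put $h(t_k)=h(w_k)+\delta(a_k)$. By $(*)$, the earlier choices already determine $h(w_k)$.
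3. Put $h(a_k)=0$.

Then $E=\partial h+h\partial-\delta$ is a derivation of degree 0 that commutes with $\partial$. Step 1 gives $E(z_i)=0$. Steps 2 and 3 give $E(a_k)=0$. Consequently
$$E(t_k)-E(w_k)=E(\partial a_k)=\partial E(a_k)=0,$$
so $E(t_k)=0$ by induction on $k$. Hence $E=0$, that is,
$$\partial h+h\partial=\delta .$$

Let $x$ be a cycle of positive degree. Apply this identity to $x$ and evaluate at $1\in H$. Since $\bar x=0$, we get
$$\partial\big(h(x)(1)\big)=x\,s(1).$$
As $s(1)$ is homologous to $1$, it follows that $[x]=[x\,s(1)]=0$.

Now let $K=\mathbb Z$ and $q\ge1$. The group $H_q(A)$ is torsion, because $H_q(A)\otimes\mathbb Q=H_q(A\otimes\mathbb Q)=0$. Since $A$ is a free abelian group, each prime $p$ gives an exact sequence
$$0=H_{q+1}(A\otimes\mathbb F_p)\longrightarrow H_q(A)\xrightarrow{\ p\ }H_q(A).$$
So $H_q(A)$ is also torsion-free, and it vanishes. $\square$

## 3. The dg algebra of a front

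We recall the definition; see [EN] or [CN, §3.1].

Ng's resolution [N, Proposition 2.2] turns a front into the Lagrangian diagram of a Legendrian isotopic link. It keeps the crossings and smooths the left cusps. It replaces each right cusp by a crossing with a small empty loop attached on its right. We call the rightmost point of such a loop its *tip*. The resolved diagram has two features that we will use.

* At every crossing, the left and right quadrants are positive, and the other two are negative.
* The tips are the only local maxima of the horizontal coordinate along the link.

Orient the link and choose base points away from the crossings, at least one on each component. The dg algebra is freely generated over $\mathbb Z$ by the crossings of the resolved diagram and by one invertible generator for each base point. The invertible generators have degree 0.

The differential of a crossing $c$ is a sum over immersed discs with boundary on the diagram and convex corners, one positive at $c$ and all others negative. Reading the boundary counterclockwise from $c$, such a disc contributes
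$$\pm\,\gamma_0\,c_1\,\gamma_1\cdots c_r\,\gamma_r .$$
Here $c_1,\dots,c_r$ are the negative corners. The word $\gamma_j$ records the base points on the $j$-th boundary arc, as $t$ when the arc passes in the direction of the orientation and as $t^{-1}$ otherwise. If $c^+$ and $c^-$ denote the upper and lower points of the link over $c$, the arcs run from $c^+$ to $c_1^+$, from $c_1^-$ to $c_2^+$, and so on, ending with an arc from $c_r^-$ to $c^-$.

The sign depends only on the corners. The other usual sign conventions, including other spin structures, multiply generators by $\pm1$ and give isomorphic dg algebras.

Now take a front as in the Theorem. Let $z_1,\dots,z_m$ be its crossings. Let $a_1,\dots,a_n$ be the crossings that come from its right cusps, **numbered from left to right**, with ties broken arbitrarily. Put a base point $t_k$ at the tip of the loop at $a_k$. Call the resulting dg algebra $\mathcal A'$.

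**Lemma 2.** *After replacing each generator $t_k$ by a suitable $\pm t_k^{\pm1}$, the dg algebra $\mathcal A'$ has the form in Proposition 1.*

*Proof.* By degree, $\partial z_i=0$, and no $a_j$ occurs in $\partial a_k$. The loop at $a_k$ bounds a disc, which contributes $\pm t_k^{\pm1}$ to $\partial a_k$. The base points $t_k,\dots,t_n$ lie strictly to the right of $a_k$. So it suffices to show that no other disc $u$ with positive corner at $a_k$ reaches further right than $a_k$.

Following [N, §2.2], consider a point $p$ of the disc whose image is rightmost. Since $u$ is an immersion, $p$ lies on the boundary.

Suppose $p$ is a corner. It must occupy a left quadrant, since each of the other three quadrants has an edge running to the right. So it is the positive corner and $u(p)=a_k$, as required.

Otherwise $u(p)$ is a tip, and near $p$ the disc lies inside that loop. The preimage of the diagram cuts the disc into tiles, each covering a complementary region of the diagram. The tile at $p$ is therefore a copy of the monogon bounded by the loop. Its only edge contains $p$, so this edge lies in the boundary of the disc, and the tile is the whole disc. Its corner must be $a_k$, so $u$ is the disc already counted. $\square$

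**Lemma 3.** *There are dg algebra maps $\mathcal A(\Lambda)\to\mathcal A'\to\mathcal A(\Lambda)$ whose composite is the identity, where $\mathcal A(\Lambda)$ is computed from the same diagram.*

*Proof.* This is the usual comparison of base points; compare [NR, §2]. Slide a base point $t$ forward past a point $e=c^\pm$. The word of an arc starting at $e$ is multiplied on the left by $t$. The word of an arc ending at $e$ is multiplied on the right by $t^{-1}$. Nothing else changes. So the substitution
$$c\mapsto t^{-1}c\quad(\text{if }e=c^+),\qquad c\mapsto ct\quad(\text{if }e=c^-)$$
is an isomorphism from the old dg algebra to the new one.

We may therefore assume that, on each component, the base points $t_{k_1},\dots,t_{k_\ell}$ of $\mathcal A'$ lie in this order on a short arc that contains the base point $t$ of $\mathcal A(\Lambda)$ and meets no crossing. Here $\ell\geq1$, because every component has a right cusp.

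The differential of $\mathcal A'$ is then obtained from that of $\mathcal A(\Lambda)$ by substituting $t\mapsto t_{k_1}\cdots t_{k_\ell}$ for each component. This substitution is the first map. The second sends $t_{k_1}$ to $t$ and $t_{k_2},\dots,t_{k_\ell}$ to $1$. Both maps fix all crossings. $\square$

**Proof of the Theorem.** By Lemma 3, $H_q(\mathcal A(\Lambda))$ injects into $H_q(\mathcal A')$. For $q\geq1$, the latter group vanishes by Lemma 2 and Proposition 1. $\square$

## 4. Remarks

**Remark 1.** For rainbow closures, Lemma 2 agrees with the explicit mod 2 formula of Gao, Shen and Weng [GSW, §2.2], which refines a computation of Kálmán [K]:
$$\partial a_k=t_k^{-1}+P^{(k)}_{kk},\qquad P^{(k+1)}_{ij}=P^{(k)}_{ij}+P^{(k)}_{ik}\,t_k\,P^{(k)}_{kj}.$$
Here $P^{(1)}$ is the path matrix of the braid, whose entries are polynomials in the $z_i$. The proof above does not use this formula.

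**Remark 2.** The Theorem covers links that are not closures of positive braids. Draw four disjoint standard unknot fronts: a wide one at the bottom, two side by side above it, and a wide one on top. Give their lower and upper strands the potentials $(0,1)$, $(1,2)$, $(1,2)$ and $(2,3)$. There are four places where strands of equal potential face each other. Insert two crossings at one of these places and one crossing at each of the others. All five crossings have degree 0. The resulting knot is, up to mirror image, the pretzel knot $P(1,1,3)=5_2$. It is not fibered, so it is not the closure of a positive braid.

**Remark 3.** In Proposition 1, $H_0(A)$ is obtained from a free algebra by inverting $w_1,\dots,w_n$ in turn. This explains why localization appears in [CS]. The general idea of studying such localizations through derivations goes back to Bergman and Dicks [BD], although we use none of their results.

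## References

[BD] G. M. Bergman and W. Dicks, *Universal derivations and universal ring constructions*, Pacific J. Math. 79 (1978), 293–337.

[BCL] C. Braun, J. Chuang and A. Lazarev, *Derived localisation of algebras and modules*, Adv. Math. 328 (2018), 555–622.

[CN] R. Casals and L. Ng, *Braid loops with infinite monodromy on the Legendrian contact DGA*, J. Topol. 15 (2022), 1927–2016.

[CS] R. Casals and A. Simons, *Vanishing of higher Legendrian homology for rainbow closures*, arXiv:2608.24844 (2026).

[Ch] Yu. Chekanov, *Differential algebra of Legendrian links*, Invent. Math. 150 (2002), 441–483.

[EN] J. B. Etnyre and L. Ng, *Legendrian contact homology in $\mathbb R^3$*, Surveys in Differential Geometry 25 (2020), 103–161.

[GSW] H. Gao, L. Shen and D. Weng, *Augmentations, fillings, and clusters*, arXiv:2008.10793.

[K] T. Kálmán, *Contact homology and one parameter families of Legendrian knots*, Geom. Topol. 9 (2005), 2013–2078.

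[KS] H. Krause and J. Šťovíček, *The telescope conjecture for hereditary rings via Ext-orthogonal pairs*, Adv. Math. 225 (2010), 2341–2364.

[N] L. Ng, *Computable Legendrian invariants*, Topology 42 (2003), 55–82; arXiv:math/0011265.

[NR] L. Ng and D. Rutherford, *Satellites of Legendrian knots and representations of the Chekanov–Eliashberg algebra*, Algebr. Geom. Topol. 13 (2013); arXiv:1206.2259.
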